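\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\isoto}{\overset{\sim}{\rightarrow}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
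\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Quasi-log varieties and LCS loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quasi-projective varieties are unions of log
canonical centres. They are the quasi-log canonical varieties having a
resolution with rigid negative part, or equivalently, the varieties
glued from log canonical pairs along crepant birational maps.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Induction on dimension in the Minimal Model Program passes through
$\LCS(Z,\Delta)$, the union of the lc centres of a log canonical pair.
This locus may be reducible, non-normal and of mixed dimension, but it
is far from arbitrary. Y.~Kawamata \cite{Ka} proved an adjunction
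formula on its minimal centres. F.~Ambro \cite{A}, following a
suggestion of V.~V.~Shokurov, introduced quasi-log varieties in order
to handle pairs and their LCS loci within a single theory.
J.~Koll\'ar and S.~Kov\'acs \cite{KK} showed that LCS loci are Du Bois,
and Koll\'ar \cite{K1} attached to each lc centre a fibration, its
source, which is unique up to crepant birational maps.

All these results start from the ambient pair. We go in the opposite
direction, and decide when an ambient pair exists. The following
definition records the data to be realized.

\begin{defn}\label{triple}
A {\em triple} $(X,\omega,\cC)$ consists of a reduced quasi-projective
complex scheme $X$, a class $\omega\in\Pic(X)\otimes\Q$, and a finite
set $\cC$ of irreducible closed subsets of $X$, called {\em centres}.
\begin{itemize}
\item[(a)] The triple is an {\em LCS locus} if there exist a
quasi-projective log canonical pair $(Z,\Delta)$ and an isomorphism
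$X\simeq\LCS(Z,\Delta)$ which identifies $\omega$ with
$(K_Z+\Delta)|_X$, and $\cC$ with the set of lc centres.
\item[(b)] A {\em quasi-log resolution} of the triple \cite[4.1]{A} is
a proper morphism $f:(Y,B)\to X$ from an embedded normal crossings pair
with $B\le1$, such that $K_Y+B\sim_\Q f^*\omega$, the centres are the
images of the strata, and
$$
\cO_X\isoto f_*\cO_Y(A),\qquad A=\lceil-(B^{<1})\rceil .
$$
The triple is {\em quasi-log canonical} if it has such a resolution.
\item[(c)] The resolution is {\em rigid} if $\cO_X\isoto f_*\cO_Y(mA)$
for every $m\ge1$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
The following are equivalent for a triple $(X,\omega,\cC)$:
\begin{itemize}
\item[(i)] It is an LCS locus.
\item[(ii)] It has a rigid quasi-log resolution.
\item[(iii)] There is a proper morphism $f:(Y,B)\to X$ from a semi-log
canonical pair such that $\cO_X=f_*\cO_Y$, $K_Y+B\sim_\Q f^*\omega$, and
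the centres are the images of the strata.
\item[(iv)] It is glued from finitely many log canonical pairs along
birational maps between strata which preserve residues (see
Definition~\ref{datum}).
\end{itemize}
\end{thm}

The class $\omega$ is realized exactly, with no ample correction, and no
extra centres appear. There is no assumption on the depth of $X$ or on
the dimensions of its components. As consequences, any union of lc
centres is the whole LCS locus of another pair, and LCS loci are
preserved by crepant contractions (Corollary~\ref{closed}). An affine
toric variety is an lc centre if and only if it is seminormal
(Example~\ref{toric}). Ambro expected normal quasi-log varieties to be
equivalent to pairs. In the log canonical case we find the precise
condition: this holds if and only if there is a rigid resolution
(Corollary~\ref{normal}).

Quasi-log canonical triples have a parallel description. They are the
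triples glued from log smooth sub-pairs along generically finite
correspondences (Corollary~\ref{qlc}). In particular, the word
``embedded'' may be dropped from Definition~\ref{triple}(b)
(cf.\ \cite[2.9]{A}). O.~Fujino proved this for quasi-projective simple
normal crossings pairs \cite{F1}, and we reduce to his result. He also
constructed quasi-log structures on semi-log canonical pairs \cite{F2}.
The difference between the two kinds of gluing is seen on varieties
pinched along a finite map (Theorem~\ref{pinch}). A condition on the
maximum of the ramification indices gives a quasi-log structure, while
the existence of an ambient pair is decided by their least common
multiple.

The proof of Theorem~\ref{main} has two parts. We first turn any gluing
into a single quasi-projective simple normal crossings pair. We then
embed a modification of this pair as a Cartier divisor with very
negative normal bundle, and find $X$ inside the relative log canonical
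model of the ambient space. The use of general complete intersections,
and of a blow-up which lowers the normal bundle, comes from Koll\'ar's
construction of singularities with a prescribed exceptional divisor
\cite{K2,K3}. This is the closest earlier work, and there the divisor is
contracted to a point. The log canonical model exists by the recent good
minimal model theorem \cite{O,HJL}.

We only consider rational coefficients, and we assume that the non-qlog
canonical locus $X_{-\infty}$ is empty. We do not know a similar
criterion for the LCS schemes of pairs which are not log canonical.

\section{Preliminary}

A {\em variety} is a reduced separated scheme of finite type over $\C$.
Divisors have rational coefficients. A {\em log variety} is a log
canonical pair $(Z,\Delta)$ with $\Delta\ge0$ and $Z$ normal,
irreducible and quasi-projective. An {\em lc place} is a divisor over
$Z$ with zero log discrepancy, and an {\em lc centre} is the centre of
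an lc place. We give $\LCS(Z,\Delta)$ the reduced structure.

A {\em normal crossings pair} $(Y,B)$ is formally locally of the form
$Y=(x_1\cdots x_a=0)\subset\bA^{n+1}$, $B=\sum_{i>a}b_i(x_i=0)$. We
always assume $b_i\le1$. It is {\em simple} if this holds Zariski
locally, with the $x_i$ regular parameters on a smooth variety, and
{\em embedded} if $Y$ is a divisor in a smooth variety. The
{\em strata} of a normal crossings or semi-log canonical pair are the
images of the components and of the lc centres of its normalization,
where the conductor is part of the boundary.

We use that a projective log resolution can be chosen to be an
isomorphism over the simple normal crossings locus \cite[10.45]{K4}, as
well as the following results.

\begin{thm}[\cite{Kk}]\label{inv}
Let $M$ be normal, let $S$ be a reduced divisor and let $\Theta\ge0$
have no common component with $S$. Assume $K_M+S+\Theta$ is
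$\Q$-Cartier. Then $(M,S+\Theta)$ is log canonical near $S$ if and only
if the pair induced by adjunction on the normalization of $S$ is log
canonical.
\end{thm}

\begin{thm}[{\cite{O}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
Let $(M,\Delta)$ be a log variety, projective over a quasi-projective
variety $Z_0$. If $K_M+\Delta$ is pseudo-effective over $Z_0$, then
$(M,\Delta)$ has a good minimal model over $Z_0$. In particular, it has
a log canonical model over $Z_0$ if $M\to Z_0$ is birational.
\end{thm}

\begin{thm}[{\cite[3.63, 3.64]{F1}}]\label{fuj}
A triple is quasi-log canonical if the conditions of
Definition~\ref{triple}(b) hold for a quasi-projective simple normal
crossings pair, not necessarily embedded.
\end{thm}

Every log variety $(Z,\Delta)$ has a crepant $\Q$-factorial dlt model
$(Z',\Delta')$. An lc centre $T$ of $(Z',\Delta')$ is normal, and
adjunction gives a dlt log variety $(T,\Delta_T)$, whose lc centres are
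those of $(Z',\Delta')$ strictly contained in $T$. A {\em source} of an
lc centre $W\subset Z$ is such a $T$ which is minimal among those mapped
onto $W$. The next two theorems are needed only in
Corollary~\ref{normal} and Theorem~\ref{pinch}.

\begin{thm}[{\cite[Theorem 1, Corollary 11]{K1}}]\label{src}
Let $T$ be a source of $W$, with Stein factorization
$T\to\tilde W\to W$.
\begin{itemize}
\item[(i)] The extension $\C(\tilde W)/\C(W)$ is Galois. Every element
of its Galois group lifts to a crepant birational self-map of
$(T,\Delta_T)$.
\item[(ii)] If $W_1\subsetneq W$ is an lc centre, each irreducible
component of its preimage in $\tilde W$ is the image of an lc centre of
$(T,\Delta_T)$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 3.7]{F3}, \cite{BFMT}}]\label{cbf}
Let $h:(T,\Delta_T)\to\tilde W$ be a projective contraction from a log
variety onto a normal quasi-projective variety, with
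$K_T+\Delta_T\sim_\Q h^*D$. On a resolution $\mu:W'\to\tilde W$ write
$$
\mu^*D\sim_\Q K_{W'}+B'+M',
$$
where $B'$ is the discriminant. If $W'$ is high enough, then $M'$ is
semi-ample, and both $K_{W'}+B'$ and $M'$ are compatible with pullback
to higher models.
\end{thm}

Here the coefficient of a prime divisor $P$ in $B'$ is one minus the log
canonical threshold of the pullback of $P$, over its generic point. Thus
$B'\le1$ and $\mu_*B'\ge0$. The coefficient is one if and only if $P$ is
dominated by an lc place of $(T,\Delta_T)$.

\section{Gluing data}

In this section and the next we fix a quasi-projective variety $X$, an
even integer $r>0$ and a line bundle $\cL$ on $X$. We set
$\omega=\frac1r\cL$.

\begin{defn}
A {\em piece} is a smooth irreducible variety $V$ with a proper morphism
$f:V\to X$ and a non-zero rational section $\theta_V$ of
$\omega_V^{\otimes r}\otimes f^*\cL^{-1}$, such that
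$B_V=-\frac1r\dv(\theta_V)$ has simple normal crossings support and
coefficients at most one. Its {\em strata} are $V$ and the lc centres of
$(V,B_V)$. We set
$$
A_V=\lceil-(B_V^{<1})\rceil,\qquad \cA_m(V)=f_*\cO_V(mA_V)\quad(m\ge1).
$$
The piece is {\em effective} if $A_V$ is exceptional for some proper
birational $X$-morphism from $V$ to a normal variety.
\end{defn}

In other words, the effective pieces are the log resolutions of log
canonical pairs over $X$ whose log canonical class is the pullback of
$\omega$. They satisfy $\cA_m(V)=f_*\cO_V$ for every $m$.

A stratum $C$ of a piece is a piece, with the Poincar\'e residue
$\theta_C$ of $\theta_V$. There is no sign ambiguity since $r$ is even.
We view sections of $\cA_m(V)$ as rational functions. They are regular
at the generic point of $C$, and restrict to sections of $\cA_m(C)$. If
$\theta=\varphi\cdot(dy)^{\otimes r}$ is a pluricanonical form, we write
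$\theta\wedge\dlog z$ for $\varphi\cdot(dy\wedge dz/z)^{\otimes r}$.
With this form $V\times\bP^1$ is a piece, and
$\cA_m(V\times\bP^1)=\cA_m(V)$.

\begin{lem}\label{pull}
Let $V$ be a piece. Every finite extension of $\C(V)$ has a model
$\mu:V'\to V$, projective over $X$, such that $(V',\mu^*\theta_V)$ is a
piece. For any such model:
\begin{itemize}
\item[(i)] The strata of $V$ are the images of the strata of $V'$.
\item[(ii)] If $\mu$ is birational, then $\cA_m(V')\subseteq\cA_m(V)$.
Moreover $\varphi|_{C'}=\mu^*(\varphi|_{\mu(C')})$ for every section
$\varphi$ of $\cA_m(V')$ and every stratum $C'$ of $V'$.
\end{itemize}
\end{lem}

\begin{proof}
The model exists by Chow's lemma and resolution. Log discrepancies are
multiplied by ramification indices under pullback
\cite[proof of 5.20]{KM}. Hence $B_{V'}\le1$, and (i) holds. For (ii),
note that $\mu_*A_{V'}=A_V$, and that $\varphi$ is regular at the
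generic point of $\mu(C')$.
\end{proof}

\begin{defn}\label{datum}
A {\em gluing datum} $\cD$ consists of finitely many pieces $V_i$ and
finitely many links. A {\em link} is a pair of dominant, generically
finite rational maps
$$
h:T\dashrightarrow C,\qquad h':T\dashrightarrow C'
$$
from an irreducible variety to strata of the pieces, such that
$f\circ h=f\circ h'$ and $h^*\theta_C=h'^*\theta_{C'}$. We call $C$ and
$C'$ the two {\em ends} of the link; they may be the same stratum. The
link is {\em birational} if $h$ and $h'$ are birational.

The {\em centres} of $\cD$ are the images in $X$ of the strata of the
pieces. Let $\cF_m(\cD)\subseteq\bigoplus_i\cA_m(V_i)$ be the sheaf of
families $\varphi$ such that $h^*(\varphi|_C)=h'^*(\varphi|_{C'})$ for
every link. There is a natural map $\cO_X\to\cF_m(\cD)$.

We say that $\cD$ is a {\em presentation} of $(X,\omega,\cC)$ if its set
of centres is $\cC$ and $\cO_X\isoto\cF_1(\cD)$. It is {\em rigid} if
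moreover all links are birational and $\cO_X\isoto\cF_m(\cD)$ for every
$m$.
\end{defn}

Condition (iv) of Theorem~\ref{main} means that, for some choice of $r$
and $\cL$, there is a presentation with effective pieces and birational
links. Such a presentation is rigid.

\begin{prop}\label{cut}
Let $f:(Y,B)\to X$ be a proper morphism from a normal crossings or
semi-log canonical pair, with $\cO_Y(r(K_Y+B))\simeq f^*\cL$. Set
$A=\lceil-(B^{<1})\rceil$. Then there is a gluing datum $\cD$ with
birational links, whose centres are the images of the strata, such that
$\cF_m(\cD)\subseteq f_*\cO_Y(mA)$ for every $m$. In the semi-log
canonical case the pieces are effective.
\end{prop}

\begin{proof}
The pieces are log resolutions of the components of the normalization.
Over a singular point of codimension one of $Y$, the normalization has
either two divisors mapping birationally, or one divisor mapping with
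degree two. We link the two divisors in the first case, and we link the
divisor to itself by the covering involution in the second. The residues
agree because $r$ is even. A section of $\cF_m(\cD)$ is a rational
function on $Y$ which belongs to the invertible sheaf $\cO_Y(mA)$ in
codimension one. It does so everywhere, since $Y$ is $S_2$.
\end{proof}

\section{The gluing theorem}

\begin{thm}\label{glue}
Let $\cD$ be a gluing datum. There is a projective morphism
$f:(Y,B)\to X$ from a simple normal crossings pair of pure positive
dimension with the following properties, where
$A=\lceil-(B^{<1})\rceil$:
\begin{itemize}
\item[(i)] $\cO_Y(r(K_Y+B))\simeq f^*\cL$, and the images of the strata
are the centres of $\cD$.
\item[(ii)] There is an injection $f_*\cO_Y(A)\to\cF_1(\cD)$ compatible
with the maps from $\cO_X$.
\item[(iii)] If all links are birational, there is such an injection
$f_*\cO_Y(mA)\to\cF_m(\cD)$ for every $m$.
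\end{itemize}
\end{thm}

\begin{proof}
We modify $\cD$ several times. Each modification keeps the centres, by
Lemma~\ref{pull}(i). The new sheaf $\cF_m$ injects into the old one,
compatibly with the maps from $\cO_X$. This holds for $m=1$ in Step 1,
and for every $m$ in the other steps.

\smallskip
1. {\em We make all links birational.} Consider a link $(h,h')$ which is
not birational. Add a model of $T$ as a new piece, and replace the link
by the two links $(\mathrm{id},h)$ and $(\mathrm{id},h')$. Given a link
of the form $T\dashrightarrow C$, add a model $T^+$ of its Galois
closure as a piece, and replace the link by $T^+\dashrightarrow T$ and
$T^+\dashrightarrow C$. In both operations, forgetting the new piece
gives the required injection. So it is enough to treat a link
$T\dashrightarrow C$, where $T$ is a piece and $\C(T)$ is a Galois
extension of $k=\C(C)$, of degree $d>1$.

Write $\C(T)=k[u]/(p)$ with $p$ monic. Choose distinct
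$c_1,\ldots,c_d\in\C$ and set
$$
z=\frac{p(u)}{(u-c_1)\cdots(u-c_d)} .
$$
Let $Q$ be the piece obtained from $(C\times\bP^1,\theta_C\wedge\dlog z)$
and the finite extension $k(z)\subset k(u)$. The generic fibre of
$Q\to C$ is $\bP^1_k$. On it, $dz/z$ has residue $1$ at the point $p=0$,
residue $-1$ at each point $u=c_j$, and no other poles. The closures of
these points are strata $T_0,C_1,\ldots,C_d$ of $Q$, birational to
$T,C,\ldots,C$ and with the same forms. We add the piece $Q$, and
replace the given link by the birational links
$$
T_0\dashrightarrow T,\qquad C_j\dashrightarrow C\ \ (1\le j\le d),\qquad
g:T\dashrightarrow T\ \ (g\in\Gal(\C(T)/k)).
$$

Let $\varphi$ be a section of the new sheaf $\cF_1$, over an open set
meeting $f(C)$. Denote its restrictions by
$\varphi_Q,\varphi_T,\varphi_C$. The last links give $\varphi_T\in k$.
On $\bP^1_k$, the divisor $A_Q$ is the divisor of zeros of $dz/z$. Hence
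$\varphi_Q\,dz/z$ has at most simple poles, at the points above, and the
residue theorem gives $d\varphi_T=d\varphi_C$. So $\varphi$ satisfies
the old link. Furthermore $(\varphi_Q-\varphi_C)\,dz/z$ has no poles,
hence $\varphi_Q=\varphi_C$. Thus forgetting $Q$ is injective.

\smallskip
2. {\em We arrange that the pieces have the same dimension and are
projective over $X$, and that the ends of the links are pairwise
disjoint divisors.} Fix $n\ge2+\max\dim V_i$. Replace $V_i$ by
$V_i\times(\bP^1)^{n-\dim V_i}$, and each end $C$ by $C\times\{0\}$. Now
$C$ has codimension $e\ge2$, and $e$ is the same for the two ends of a
link.

Let $z_1,\ldots,z_e$ be local equations of the components of $B_{V_i}$
through $C$. Let $E$ be the monomial divisor with weights
$(w_1,\ldots,w_e)=(1,\ldots,1,w)$, where we use a different positive
integer $w$ for each end. It is an lc place with centre $C$. Setting
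$t_j=z_j/z_1^{w_j}$, we have
$$
\C(E)=\C(C)(t_2,\ldots,t_e),\qquad
\theta_E=\theta_C\wedge\dlog t_2\wedge\cdots\wedge\dlog t_e .
$$
So the link $C\dashrightarrow C'$ extends to a birational map
$E\dashrightarrow E'$ over $X$ which preserves the forms. Replace the
pieces by higher models, projective over $X$, on which all these places
are divisors. They are distinct, and become disjoint after blowing up
their pairwise intersections. We take the maps $E\dashrightarrow E'$ as
the new links. Lemma~\ref{pull}(ii) gives the injection.

\smallskip
3. {\em We arrange moreover that the links are isomorphisms.} Given a
link $E\dashrightarrow E'$, choose a piece $D$ which resolves it, with
projective birational morphisms to $E$ and $E'$. Then $D$ is the blow-up
of an ideal $I\subseteq\cO_E$. Blow up the ideal $(I,t)$ on
$E\times\bP^1$, where $t$ is the coordinate at $0$. If $a$ is a local
section of $I$, with corresponding chart $D_a$ of $D$, then
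$$
\Spec\cO_E[I/a][t/a]=D_a\times\bA^1
$$
is a chart of this blow-up. On it the form equals
$\theta_D\wedge\dlog(t/a)$, so its divisor has simple normal crossings.
These charts cover the strict transform of $E\times\{0\}$, which is $D$.
Take a projective log resolution which is an isomorphism near $D$ and
near $E\times\{\infty\}$. We obtain a piece $R$ containing $D$ and $E$
as disjoint divisorial strata. Construct $R'\supset D\sqcup E'$ in the
same way.

Add the pieces $R$ and $R'$. Replace the link by the identifications of
the two copies of $E$, of $D$ and of $E'$. Since
$\cA_m(R)\subseteq\cA_m(E\times\bP^1)=\cA_m(E)$, a section on $R$ is
determined by its restriction to $E$, and has the same restriction to
$D$. The same holds for $R'$, so forgetting $R$ and $R'$ gives the
injection.

\smallskip
4. {\em We glue.} Choose on each piece $V$ a line bundle $H_V$ which is
ample over $X$. For a link identifying $D\subset V$ with $D\subset V'$,
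let $\Pi\to D$ be the bundle of rank one quotients of
$H_V|_D\oplus H_{V'}|_D$. The sheaf $\cO_\Pi(1)$ is ample over $X$, and
restricts to $H_V|_D$ and $H_{V'}|_D$ on the two coordinate sections.
With the form $\theta_D\wedge\dlog t$, where $t$ is a local fibre
coordinate, $\Pi$ is a piece having these sections as strata. Again
$\cA_m(\Pi)=\cA_m(D)$.

Let $Y$ be obtained from $\bigsqcup V$ and $\bigsqcup\Pi$ by identifying
the two sections of each $\Pi$ with the two ends of its link. This is a
gluing of two smooth varieties along a common smooth divisor. Hence $Y$
is a simple normal crossings variety, proper over $X$. The line bundles
$H_V$ and $\cO_\Pi(1)$ glue, so $Y$ is projective over $X$.

Remove the glued divisors from $B_V$ and $B_\Pi$. What remains is
transversal to each $D$, and cuts out $B_D$ from both sides. It
therefore defines a divisor $B$ such that $(Y,B)$ is a simple normal
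crossings pair, whose strata are those of the pieces. The forms have
equal residues along the double locus, so they glue to a trivialization
of $\cO_Y(r(K_Y+B))\otimes f^*\cL^{-1}$. Finally, restriction to the
components $V$ embeds $f_*\cO_Y(mA)$ into $\cF_m$.
\end{proof}

\begin{cor}\label{qlc}
A triple is quasi-log canonical if and only if it has a presentation.
In particular, the pair in Definition~\ref{triple}(b) need not be
embedded.
\end{cor}

\begin{proof}
Proposition~\ref{cut} turns a resolution, embedded or not, into a
presentation. Conversely, let $\cD$ be a presentation and apply
Theorem~\ref{glue}. The composition
$\cO_X\to f_*\cO_Y(A)\to\cF_1(\cD)$ is bijective and the second map is
injective, so the first map is bijective. We conclude by
Theorem~\ref{fuj}.
\end{proof}

\section{The embedding theorem}

\begin{thm}\label{emb}
Let $f:(Y,B)\to X$ be a projective morphism from a simple normal
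crossings pair of pure dimension $n\ge1$ to a quasi-projective variety,
and set $A=\lceil-(B^{<1})\rceil$. Assume that $K_Y+B\sim_\Q f^*\omega$
and $\cO_X\isoto f_*\cO_Y(mA)$ for every $m\ge1$. Let $\cC$ be the set
of images of the strata. Then $(X,\omega,\cC)$ is the LCS locus of a log
variety of dimension $n+1$.
\end{thm}

\begin{proof}
Write $B=B^+-B^-$, with $B^\pm$ effective and without common components.
Then $\Supp B^-=\Supp A$, and the assumption says that
$\cO_X=f_*\cO_{Y\setminus\Supp B^-}$. Choose $r\ge2$ such that $rB^\pm$
are Cartier and $\cO_Y(r(K_Y+B))\simeq f^*\cL$, for a line bundle $\cL$
representing $r\omega$.

A line bundle on a quasi-projective variety is a difference of two very
ample ones. So we can embed $X$ as a closed subset of an open set $P$ of
a product of two projective spaces, in such a way that $\cL$ extends to
$P$. We denote the extension and its pullbacks by $\cL$ as well.
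Similarly, there is a closed embedding
$Y\subset P_1=P\times\bP^a\times\bP^b$ over $P$, of codimension
$c\ge2$, such that $\cO_Y(rB^+)$ extends to a line bundle $\cE^+$ on
$P_1$.

\smallskip
1. {\em A modification of $Y$ is a Cartier divisor.} Since $Y$ is a
local complete intersection, its normal sheaf $\cN$ in $P_1$ is locally
free. The blow-up $\beta:P_2\to P_1$ of $Y$ is an irreducible local
complete intersection. It is smooth outside the exceptional divisor $E$,
which is the bundle of lines in $\cN$. Choose $H_0$ on $P_1$ such that
$\beta^*H_0(-E)$ is very ample. Let $M_1$ be the intersection of $c-1$
general hyperplane sections in a corresponding embedding. Set
$Y_1=E\cap M_1$, with projection $\sigma:Y_1\to Y$.

By Bertini's theorem, $M_1$ is an irreducible local complete
intersection of dimension $n+1$, smooth outside the Cartier divisor
$Y_1$, and $(Y_1,\sigma^*B)$ is a simple normal crossings pair. The
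equations of $M_1$ induce a map
$$
\phi:\cN\to(H_0|_Y)^{\oplus(c-1)},
$$
and the fibre of $\sigma$ over a point is the non-empty projective space
of lines in the kernel of $\phi$. Let $\Sigma\subset Y$ be the locus
where $\phi$ is not surjective. Then $\sigma$ is an isomorphism over
$Y\setminus\Sigma$.

Let $C$ be a stratum of $(Y,B)$. By Bertini's theorem, $\sigma^{-1}(C)$
is smooth of pure dimension $\dim C$. It is connected, because the
fibres of $\sigma$ are. So it is irreducible and birational to $C$, and
$\Sigma\cap C$ has codimension at least two in $C$. The varieties
$\sigma^{-1}(C)$ are exactly the strata of $(Y_1,\sigma^*B^+)$.

By adjunction in $E$,
$$
\omega_{Y_1}\otimes\sigma^*\omega_Y^{-1}\simeq
\cO_{Y_1}(-1)\otimes\sigma^*(\det\cN^{-1}\otimes H_0^{c-1}),
$$
where $\cO_{Y_1}(-1)\subset\sigma^*\cN$ is the tautological subbundle.
The maximal minors of $\phi$ form a section of
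$\cN\otimes\det\cN^{-1}\otimes H_0^{c-1}$ which is killed by $\phi$ and
vanishes exactly on $\Sigma$. Its pullback lies in the tautological
subbundle over $Y\setminus\Sigma$, hence everywhere. We obtain a section
$\delta$ of $\omega_{Y_1}\otimes\sigma^*\omega_Y^{-1}$ with zero set
$\sigma^{-1}(\Sigma)$.

Consider on $M_1$ the line bundles $\cE^+$ and
$$
\cE^-=\omega_{M_1}(Y_1)^{\otimes r}\otimes\cE^+\otimes\cL^{-1}.
$$
Let $b^+\in H^0(Y_1,\cE^+)$ be an equation of $r\sigma^*B^+$. Let
$b^-\in H^0(Y_1,\cE^-)$ be the product of $\delta^r$ with an equation of
$r\sigma^*B^-$. The open set $Y^\circ=(b^-\ne0)$ meets every stratum,
and is isomorphic to $Y\setminus(\Sigma\cup\Supp B^-)$. Since $Y$ is
$S_2$ and $\Sigma$ has codimension at least two,
\begin{equation}\label{key}
(f\circ\sigma)_*\cO_{Y^\circ}=\cO_X .
\end{equation}

\smallskip
2. {\em We make the normal bundle negative and extend $b^\pm$.} Cover
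$M_1$ by finitely many affine open sets $(j_\alpha\ne0)$, where the
$j_\alpha$ are sections of one ample line bundle $H'$. The sections
$b^\pm$ lift over each of these sets. By \cite[II.5.14]{H}, for $l\gg0$
the sections $j_\alpha^lb^\pm$ lift to $M_1$. We take $l$ so large that
$H=H'^{\otimes l}(-Y_1)$ is very ample and $\cE^+\otimes H$ is globally
generated. Let $j$ be a general linear combination of the $j_\alpha^l$,
and let $J$ be its divisor. Then $Y_1\cap J$ has simple normal
crossings, and $jb^\pm$ lift to sections $\tilde s^\pm$ of
$\cE^\pm\otimes H(Y_1)$.

Let $y$ be the canonical section of $\cO_{M_1}(Y_1)$. Let
$\rho:\mathbb T=\Spec_{M_1}\bigoplus_{i\ge0}H^i\to M_1$ be the total
space of $H^{-1}$, and let $t$ be the tautological section of
$\rho^*H^{-1}$. Define
$$
M=(tj=y)\subset\mathbb T,\qquad S=M\cap(t=0),\qquad F=M\cap(j=0).
$$
Then $\rho$ identifies $S$ with $Y_1$, and $M\setminus F$ with
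$M_1\setminus J$. The scheme $F$ is a line bundle over $Y_1\cap J$, so it
has dimension $n$ if it is non-empty. It follows that $M$ is an
irreducible local complete intersection of dimension $n+1$, on which $S$
and $F$ are reduced Cartier divisors. It is smooth outside $S\cup F$ and
at the generic points of $S$ and $F$. Hence $M$ is normal. By
Theorem~\ref{inv}, $(M,F)$ is log canonical near $F$. Therefore
$M\setminus S$ is klt.

We have $\omega_{\mathbb T}=\rho^*(\omega_{M_1}\otimes H)$,
$\cO_{\mathbb T}(M)=\rho^*\cO(Y_1)$ and $\cO_M(S)=\rho^*H^{-1}$, so that
$$
\omega_M(S)\simeq\rho^*\omega_{M_1}(Y_1).
$$
Locally $\tilde s^\pm=j\tilde b^\pm+ye^\pm$, where $\tilde b^\pm$ is a
lift of $b^\pm$. On $M$ this gives
$\tilde s^\pm/j=\tilde b^\pm+te^\pm$. Hence $s^\pm=\tilde s^\pm/j$ is a
regular section of $\rho^*\cE^\pm$ on $M$, whose restriction to $S$ is
$b^\pm$.

\smallskip
3. {\em We choose the boundary.} Replace $s^+$ by $s^++tg$, where $g$ is
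general in a finite dimensional space of sections generating
$\cE^+\otimes H$. Set
$$
\Delta_M=S+\tfrac1r\dv(s^+).
$$
The divisor of $s^+$ is a general member of a linear system which is
free outside $S$. Since $r\ge2$, the pair $(M,\Delta_M)$ is klt outside
$S$. Adjunction to $S$ gives the pair $(Y_1,\sigma^*B^+)$. So
$(M,\Delta_M)$ is a log variety, by Theorem~\ref{inv}.

We claim that its lc centres are the strata of $(Y_1,\sigma^*B^+)$. Let
$W\subseteq S$ be an irreducible subvariety, with generic point $w$. We
may assume that $W$ is not a component of $S$. Choose, near $w$, an
effective Cartier divisor $\Gamma$ through $w$ which contains no lc
centre and no stratum strictly larger than $W$. Then $W$ is an lc centre
if and only if $(M,\Delta_M+\epsilon\Gamma)$ is not log canonical at $w$
for any $\epsilon>0$. Likewise, $W$ is a stratum if and only if the pair
induced on the normalization of $S$ is not log canonical over $w$ for
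any $\epsilon>0$. These conditions are equivalent by Theorem~\ref{inv}.

By construction, $s^-$ is a section of
$\cO_M(r(K_M+\Delta_M))\otimes\cL^{-1}$. The open set $U=(s^-\ne0)$
satisfies $U\cap S=Y^\circ$. In particular, it meets every lc centre.

\smallskip
4. {\em We contract.} Let $\pi:M_1\to P$ be the projection. Since $\pi$
is projective and $H$ is ample, the morphism
$\mathbb T\to\Spec_P\bigoplus_{i\ge0}\pi_*H^i$ is projective, and is an
open embedding outside the zero section. Let $Z_0$ be the normalization
of the image of $M$. Then $M\to Z_0$ is projective and birational, and
$Z_0$ is affine over $P$.

Let $(\bar Z,\bar\Delta)$ be the log canonical model of $(M,\Delta_M)$
over $Z_0$, given by Theorem~\ref{gmm}. On a common resolution
$p:\tilde M\to M$, $q:\tilde M\to\bar Z$ we have
$$
p^*(K_M+\Delta_M)=q^*(K_{\bar Z}+\bar\Delta)+R,
$$
where $R$ is effective and $q$-exceptional. For divisible $k$, the
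section $(s^-)^k$ corresponds to a section $\bar s$ of
$\cO_{\bar Z}(kr(K_{\bar Z}+\bar\Delta))\otimes\cL^{-k}$, and
$$
k\,p^*\dv(s^-)=q^*\dv(\bar s)+krR .
$$
Set $Z=(\bar s\ne0)$ and $\Delta=\bar\Delta|_Z$. Then $(Z,\Delta)$ is a
log variety with $K_Z+\Delta\sim_\Q\frac1r\cL$. Since
$K_{\bar Z}+\bar\Delta$ is ample over $Z_0$, the variety $Z$ is affine
over $Z_0$, hence over $P$.

The open set $p^{-1}(U)$ is disjoint from $R$ and is mapped into $Z$. So
$q^*(K_{\bar Z}+\bar\Delta)$ is trivial on the fibres of $p$ over $U$,
and $q$ contracts these fibres. We obtain a crepant morphism
$\psi:U\to Z$ over $P$. Since $Z$ is affine over $P$, equation
\eqref{key} shows that the restriction of $\psi$ to $Y^\circ$ factors as
$$
Y^\circ\xrightarrow{\ f\circ\sigma\ }X\xrightarrow{\ \iota\ }Z .
$$
The composition of $\iota$ with $Z\to P$ is the closed embedding
$X\subset P$. Hence $\iota$ is a closed embedding.

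Log discrepancies do not decrease from $(M,\Delta_M)$ to
$(\bar Z,\bar\Delta)$, and they are unchanged for divisors whose centre
meets $U$. So the two pairs have the same lc places. If such a place has
centre $\sigma^{-1}(C)$ on $M$, then its centre on $Z$ is the closure of
$\psi(\sigma^{-1}(C)\cap Y^\circ)$, which is $\iota(f(C))$. Thus $\iota$
identifies $\cC$ with the set of lc centres of $(Z,\Delta)$. Finally,
$f$ is surjective by \eqref{key}, so $\iota(X)=\LCS(Z,\Delta)$, and
$\iota^*(K_Z+\Delta)\sim_\Q\omega$.
\end{proof}

\section{LCS loci}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i), and let $(Z',\Delta')$ be a crepant $\Q$-factorial dlt model
of $(Z,\Delta)$. Let $(Z'',\Delta'')\to(Z',\Delta')$ be a crepant log
resolution which is an isomorphism over the simple normal crossings
locus. The reduced part $Y$ of $\Delta''$ is the strict transform of
$Y'=\lfloor\Delta'\rfloor$. With $B=(\Delta''-Y)|_Y$, the morphism
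$f:(Y,B)\to X$ is a quasi-log resolution \cite[4.3.3, 4.4]{A}.

Each component of $Y$ is crepant and birational over a normal component
of $Y'$, on which the different is effective. So the restriction of $A$
to that component is exceptional. Hence a section of $f_*\cO_Y(mA)$ is
regular on each component of $Y$. These functions agree on the
intersections, so the section is regular on $Y$. Thus
$f_*\cO_Y(mA)=f_*\cO_Y=\cO_X$, which proves (ii).

Furthermore, $Y'$ with its different is semi-log canonical
\cite[Remark 1.2(3)]{F0}, and its strata are the lc centres of
$(Z',\Delta')$. The direct image of $\cO_{Y'}$ lies between $\cO_X$ and
$f_*\cO_Y$. This proves (iii).

By Proposition~\ref{cut}, (iii) implies (iv), and (ii) implies that
there is a rigid presentation. Condition (iv) also gives a rigid
presentation. Finally, Theorem~\ref{glue} turns a rigid presentation
into a morphism satisfying the assumptions of Theorem~\ref{emb}, and (i)
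follows.
\end{proof}

\begin{cor}\label{closed}
Let $(X,\omega,\cC)$ be an LCS locus.
\begin{itemize}
\item[(i)] Any non-empty union $X'$ of centres is an LCS locus, with the
class $\omega|_{X'}$ and the centres contained in $X'$.
\item[(ii)] Let $g:X\to X'$ be a proper morphism to a quasi-projective
variety, with $g_*\cO_X=\cO_{X'}$ and $\omega\sim_\Q g^*\omega'$. Then
$(X',\omega',g(\cC))$ is an LCS locus.
\end{itemize}
\end{cor}

\begin{proof}
Let $f:(Y,B)\to X$ be the rigid resolution constructed above. For (ii),
compose it with $g$.

For (i), take as pieces all strata of $(Y,B)$ which are mapped into
$X'$. They are effective, being crepant and birational over lc centres
of the dlt model. Whenever $C'\subset C$ are two such strata, link the
piece $C'$ to the stratum $C'$ of $C$ by the identity. A compatible
family of regular functions on these strata is a regular function on
their union $Y_{X'}$ \cite[2.2]{A}. Hence $\cF_1=f_*\cO_{Y_{X'}}$, which
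equals $\cO_{X'}$ by \cite[4.4(i) and its proof]{A}. So condition (iv)
of Theorem~\ref{main} holds.
\end{proof}

\begin{cor}\label{normal}
Let $(X,\omega,\cC)$ be a triple with $X$ normal and irreducible. The
following are equivalent:
\begin{itemize}
\item[(i)] There is a log variety $(X,B_X)$ with $K_X+B_X\sim_\Q\omega$,
such that $\cC$ consists of $X$ and the lc centres of $(X,B_X)$.
\item[(ii)] The triple has a rigid quasi-log resolution.
\end{itemize}
\end{cor}

\begin{proof}
A log resolution of a log variety is rigid, so (i) implies (ii).
Conversely, (ii) implies that $X=\LCS(Z,\Delta)$ is an lc centre. Let
$T\to\tilde X\to X$ be the Stein factorization of a source, with Galois
group $G$. Apply Theorem~\ref{cbf} to $T\to\tilde X$, on a high
$G$-equivariant resolution $W'$ on which $B'$ has simple normal
crossings support. By Theorem~\ref{src}(i), the divisor $B'$ is
$G$-invariant, hence so is the $\Q$-linear equivalence class of $M'$.

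Let $\Gamma$ be the average over $G$ of $\frac1k$ times a general member
of $|kM'|$, for $k$ large and divisible. Then $(W',B'+\Gamma)$ has
non-negative log discrepancies, and the same lc places as $(W',B')$. It
pushes forward to a $G$-invariant log variety on $\tilde X$, whose
quotient is a log variety $(X,B_X)$ with $K_X+B_X\sim_\Q\omega$. The lc
centres of $(X,B_X)$ are the images of those of $(T,\Delta_T)$. By the
minimality of $T$ and Theorem~\ref{src}(ii), these are the members of
$\cC$ other than $X$.
\end{proof}

\begin{exmp}\label{toric}
Let $\Lambda$ be a finitely generated submonoid of a lattice
$L=\Z\Lambda$. Then $X=\Spec\C[\Lambda]$ is an lc centre of some log
variety if and only if it is seminormal.

Indeed, lc centres are seminormal \cite[4.2, 4.4]{A}. Conversely, for a
face $F$ of the cone $\R_{\ge0}\Lambda$, set $L_F=\Z(\Lambda\cap F)$. By
\cite{RR}, seminormality means that $\Lambda$ and $L_F$ have the same
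points in the relative interior of $F$, for every $F$. Take as the only
piece a toric resolution of the normalization, with a power of the
invariant volume form. For each $F$ choose a stratum with character
lattice $L\cap\R F$, lying over the corresponding orbit closure. Link it
to itself by the translations in the finite group
$\Hom((L\cap\R F)/L_F,\C^*)$. A function on the normalization satisfies
these links if and only if, for every $F$, its exponents lying in $F$
belong to $L_F$. Thus $\cF_1=\cO_X$, and $X$ is an LCS locus with
$\omega=0$, whose centres are the orbit closures.
\end{exmp}

\section{Pinched varieties}

We compute both criteria on a family of examples. Let $g:S\to W$ be a
finite surjective morphism of degree greater than one between
irreducible quasi-projective varieties, with $S$ normal and $W$ smooth.
Pinching $S\times\bA^1$ along $S\times\{0\}$ by $g$ gives the variety
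$$
X_g=\Spec_W\bigl(\cO_W\oplus t\cdot g_*\cO_S[t]\bigr).
$$
It is irreducible and finite over $W\times\bA^1$, and its non-normal
locus is $W$. For a prime divisor $D\subset W$, let $e_D$ be the maximum
and $\ell_D$ the least common multiple of the ramification indices of
$g$ over $D$. Set
$$
B_{\max}=\sum_D\Bigl(1-\frac1{e_D}\Bigr)D,\qquad
B_{\mathrm{lcm}}=\sum_D\Bigl(1-\frac1{\ell_D}\Bigr)D .
$$

\begin{thm}\label{pinch}
The following hold:
\begin{itemize}
\item[(i)] $X_g$ is isomorphic to an lc centre of a log variety if and
only if $(W,B_{\mathrm{lcm}})$ is log canonical.
\item[(ii)] $X_g$ has a quasi-log canonical structure if $(W,B_{\max})$
is log canonical.
\end{itemize}
\end{thm}

\begin{proof}
(i) Assume that $(W,B_{\mathrm{lcm}})$ is log canonical. Let $S^+\to W$
be the Galois closure of $g$. Its ramification index over $D$ is
$\ell_D$, since inertia groups are cyclic. So
$(S^+\times\bA^1,S^+\times\{0\})$ is the crepant pullback of
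$(W\times\bA^1,W\times\{0\}+B_{\mathrm{lcm}}\times\bA^1)$, and it is a
log variety. Take a log resolution of it as the only piece over $X_g$,
with the form pulled back from $W\times\bA^1$. Link the piece to itself
by the elements of $\Gal(S^+/S)$, and the stratum $S^+\times\{0\}$ to
itself by the elements of $\Gal(S^+/W)$. Then $\cF_1=\cO_{X_g}$, and
Theorem~\ref{main} applies.

Conversely, let $X_g$ be an lc centre of $(Z,\Delta)$. The minimal
centre through a point is normal at that point \cite[4.8]{A}. So $W$ is
covered by centres strictly contained in $X_g$, and is itself an lc
centre. Consider the Stein factorization of a source of $X_g$. It is
finite over $S\times\bA^1$, and some component of the preimage of $W$
dominates $S\times\{0\}$. By Theorem~\ref{src}(ii), this component is
the image of an lc centre of the dlt model. The latter contains a source
$T$ of $W$, and $T\to W$ factors through $S$.

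Let $T\to\tilde W\to W$ be the Stein factorization. Then $\tilde W\to W$
is Galois by Theorem~\ref{src}(i), and it factors through $S$. So its
ramification index $\tilde e_D$ over $D$ is a multiple of $\ell_D$. The
divisor $K_{\tilde W}$ is the pullback of $K_W+\tilde B$, where
$$
\tilde B=\sum_D\Bigl(1-\frac1{\tilde e_D}\Bigr)D\ge B_{\mathrm{lcm}} .
$$
Apply Theorem~\ref{cbf} to $T\to\tilde W$ on a high log resolution
$\mu:W'\to\tilde W$, and write $\mu^*K_{\tilde W}=K_{W'}+B_0$. Then
$B_0-B'$ is numerically equivalent over $\tilde W$ to the nef divisor
$M'$, and $\mu_*(B'-B_0)\ge0$. The negativity lemma \cite[3.39]{KM}
gives $B_0\le B'\le1$. Thus $\tilde W$ is log canonical. Hence so are
$(W,\tilde B)$ and $(W,B_{\mathrm{lcm}})$.

(ii) The crepant pullback of
$(W\times\bA^1,W\times\{0\}+B_{\max}\times\bA^1)$ to $S\times\bA^1$ is a
log variety, because a divisor with ramification index $e$ over $D$
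appears with coefficient $1-e/e_D\ge0$. Take as pieces a log resolution
of this pair and a log resolution of $(W,B_{\max})$. Link
$S\times\{0\}$ to $W$ by $g$. Then $\cF_1=\cO_{X_g}$, and
Corollary~\ref{qlc} applies.
\end{proof}

\begin{exmp}
Let $g:\bA^2\to\bA^2$ be given by $(u,v)=(x^3(x-y)^2,y^5)$. Its Jacobian
is $5x^2y^4(x-y)(5x-3y)$. So $g$ is branched over the three concurrent
lines $u=0$, $v=0$ and $3125u=108v$, with ramification indices $(3,2)$,
$(5)$ and $(2,1,1,1)$. A boundary supported on concurrent lines is log
canonical if and only if the sum of its coefficients is at most two. For
$B_{\max}$ and $B_{\mathrm{lcm}}$ the sums are
$$
\frac23+\frac45+\frac12=\frac{59}{30},\qquad
\frac56+\frac45+\frac12=\frac{64}{30}.
$$
So the conclusion of Theorem~\ref{pinch}(ii) holds, while the condition
in (i) fails. Thus in Theorem~\ref{main} one can neither restrict to
$m=1$ in (ii), nor allow generically finite links in (iv).
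\end{exmp}

\end{document}
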